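\documentclass[aps,amssymb,showkeys]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\one}{\boldsymbol{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\allowdisplaybreaks

\begin{document}
\title{One equation determines the solution space of the null-state partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partition functions of multiple Schramm-L\"owner evolution (SLE$_\kappa$) satisfy $2N$ null-state partial differential equations (PDEs) and three conformal Ward identities. For $\kappa\in(0,8)$, Flores and Kleban proved that the solutions with power-law growth form a space of Catalan dimension, spanned by Coulomb gas solutions. We reach the same conclusion from one second-order PDE and two Ward identities, with no growth condition.

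We also decide, for every $N$ and every complex $\kappa\neq0$, whether the sum of the null-state PDEs and the three Ward identities imply the individual PDEs. They do unless $\kappa=2m+4$ and $2N=km$ for integers $k,m\geq3$, and in each of those cases they do not. If $\kappa\notin\{2,8\}$, then a sum with positive weights that are not all equal always suffices. Finally, for every coupling that is not a rational number between zero and one, we determine the dimension of the space of M\"obius covariant zero modes of the Calogero-Moser Hamiltonian at every conformal weight.
\end{abstract}

\keywords{conformal field theory, Schramm-L\"owner evolution, Dunkl operators}
\maketitle

\section{Introduction}\label{intro}

We begin with the problem and with what is known about it. Let $n=2N$ and $\kappa\in\mathbb{C}\setminus\{0\}$, and set $\theta:=4/\kappa$ and $h:=(6-\kappa)/2\kappa=3\theta/4-1/2$. On $\Omega_0:=\{\bx\in\mathbb{R}^n\,|\,x_1<\dots<x_n\}$, we consider the null-state PDEs
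\be\label{null}\D_jF=0,\quad j\in\{1,\ldots,n\},\qquad\D_j:=\partial_j^2+\theta\sum_{l\neq j}\left(\frac{\partial_l}{x_l-x_j}-\frac{h}{(x_l-x_j)^2}\right),\ee
and the conformal Ward identities
\be\label{ward}\sum_j\partial_jF=0,\qquad\sum_j(x_j\partial_j+h)F=0,\qquad\sum_j(x_j^2\partial_j+2hx_j)F=0.\ee
This system comes from conformal field theory \cite{bpz} and multiple SLE$_\kappa$ \cite{bbk,dub}. We write $\mathcal{R}_N$ for the space of all its complex-valued classical solutions. We write $\mathcal{S}_N$ for the space of real solutions that are bounded by $C\prod_{i<j}\max(|x_j-x_i|^p,|x_j-x_i|^{-p})$ for some $C,p>0$.

Building on \cite{fk12}, S.\ Flores and P.\ Kleban proved that if $\kappa\in(0,8)$, then $\mathcal{S}_N$ has dimension $C_N=(2N)!/(N!(N+1)!)$ and has a basis of Coulomb gas solutions (theorem 8 of \cite{fk3}). Further constructions of bases appear in \cite{kp,flpw}. Recently, M.\ Chen, C.\ Huang, and H.\ Wu \cite{chw} showed that for these $\kappa$, the growth bound and the third Ward identity follow from the other $2N+2$ equations. They also showed that $\dim\mathcal{R}_N=C_N$ at $\kappa=8$. These classifications assume all $2N$ equations (\ref{null}).

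Here we keep only one second-order equation. We study three spaces of complex-valued classical solutions on $\Omega_0$, none with a growth condition. With $\bc\in(0,\infty)^n$, they are
\begin{align}
\mathcal{T}_N&:=\Big\{F\,\Big|\,\text{$F$ satisfies (\ref{ward}) and }\textstyle\sum_j\D_jF=0\Big\},\\
\mathcal{T}_N(\bc)&:=\Big\{F\,\Big|\,\text{$F$ satisfies (\ref{ward}) and }\textstyle\sum_jc_j\D_jF=0\Big\},\\
\mathcal{U}_N&:=\Big\{F\,\Big|\,\text{$F$ satisfies the first two identities of (\ref{ward}) and }\textstyle\sum_jx_j^3\D_jF=0\Big\}.
\end{align}
In SLE$_\kappa$ language, the weighted equation is the local martingale condition for one fixed choice of growth rates $c_j$, while (\ref{null}) is that condition for every choice. If $F\in\mathcal{U}_N$, then translation invariance gives $\sum_j(x_j+t)^3\D_jF=0$ for all $t$, so $\sum_j\D_jF=0$. Thus every function in these spaces solves an elliptic PDE with analytic coefficients and is real-analytic. Our goals are the following.
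\begin{enumerate}
\item\label{g1} For $\kappa\in(0,8)$, prove that $\mathcal{U}_N$ and $\mathcal{T}_N$ both equal the complex span $\mathbb{C}\mathcal{S}_N$. This gives the conclusion of \cite{fk3} from three PDEs.
\item\label{g2} Find all pairs $(\kappa,N)$ for which $\mathcal{T}_N=\mathcal{R}_N$.
\item\label{g3} Prove that $\mathcal{T}_N(\bc)=\mathcal{R}_N$ if the weights are not all equal and $\kappa\notin\{2,8\}$.
\item\label{g4} Extend the Catalan dimension formula for the summed equation to arbitrary conformal weight.
\end{enumerate}

J.\ Cardy observed that the sum of the null-state operators is conjugate to a Calogero-Sutherland Hamiltonian \cite{cardy}. This has been used to produce eigenfunctions from correlation functions, both for the Virasoro algebra \cite{dc,zhang} and for $W$-algebras \cite{epss}. Our results run in the opposite direction.

In section \ref{dunkl}, we use Dunkl operators to attach an integer, the depth, to each solution. The null-state PDEs say that the depth is at most two, and we find two constraints on any larger value. In section \ref{count}, we bound dimensions from above and below. In section \ref{main}, we reach goals \ref{g1}--\ref{g3} with theorem \ref{mainthm} and goal \ref{g4} with theorem \ref{cmthm}. Appendix \ref{app} contains the commutator calculation needed for goal \ref{g3}.

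\section{The Dunkl operators and the depth of a solution}\label{dunkl}

In this section and the next, $n\geq2$ and $\theta\in\mathbb{C}$ are arbitrary, and $\epsilon:=1-\theta$. We extend each smooth function $\psi$ on $\Omega_0$ to a symmetric function on the set of points with distinct coordinates. With $s_{jl}$ exchanging $x_j$ and $x_l$, the Dunkl operators \cite{dunkl} and their power sums are
\be T_j:=\partial_j+\theta\sum_{l\neq j}\frac{1}{x_j-x_l}(1-s_{jl}),\qquad I_r:=\sum_jT_j^r.\ee
The $T_j$ commute with each other, permutations permute them by conjugation, and they obey the standard relations \cite{dunkl,do}
\be\label{rel}[T_j,x_l]=-\theta s_{jl}\quad(l\neq j),\qquad[T_j,x_j]=1+\theta\sum_{l\neq j}s_{jl},\qquad[I_r,x_j]=rT_j^{r-1}.\ee
For symmetric $\psi$, we have $T_j\psi=\partial_j\psi$ and
\be\label{Tsq}T_j^2\psi=\partial_j^2\psi+\theta\sum_{l\neq j}\frac{\partial_j\psi-\partial_l\psi}{x_j-x_l}.\ee
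With $\Delta:=\prod_{i<j}(x_j-x_i)$, differentiation then gives, on $\Omega_0$,
\be\label{gauge}\D_j(\Delta^{\theta/2}\psi)=\Delta^{\theta/2}\,T_j^2\psi,\qquad H_\theta(\Delta^\theta\psi)=\Delta^\theta I_2\psi,\qquad H_\theta:=\sum_j\partial_j^2-\sum_{i<j}\frac{2\theta(\theta-1)}{(x_i-x_j)^2}.\ee
Here $H_\theta$ is the Calogero-Moser Hamiltonian. For a constant $d$, we also set
\be P:=\sum_j\partial_j,\qquad E:=\sum_jx_j\partial_j,\qquad K:=\sum_j(x_j^2\partial_j-d\,x_j),\qquad\text{so that }[P,K]=2E-nd.\ee

We work with vectors $\bv=(v_1,\ldots,v_n)$ of functions such that $wv_j=v_{w(j)}$ for every permutation $w$. We let $\one:=(1,\ldots,1)$ and
\be\langle\bv\rangle:=\sum_jv_j,\qquad(X\bv)_j:=x_jv_j,\qquad(L\bv)_j:=T_jv_j=\partial_jv_j+\theta\sum_{l\neq j}\frac{v_j-v_l}{x_j-x_l}.\ee
Thus $L$ is the quantum Lax matrix of \cite{ss} in a different gauge. Scalar operators act on each component. Using $[K,\partial_j]=d-2x_j\partial_j$ and $[K,(x_j-x_l)^{-1}]=1-2x_j(x_j-x_l)^{-1}$, we find
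\be\label{lax}[L,X]\bv=\epsilon\bv+\theta\langle\bv\rangle\one,\qquad[K,L]\bv=-2XL\bv+(d+n\theta)\bv-\theta\langle\bv\rangle\one.\ee

\begin{defn} For a symmetric function $\psi$ and integers $a,r\geq0$, we define
\be\bg_r:=L^r(\psi\one)=(T_1^r\psi,\ldots,T_n^r\psi),\qquad\bv_r:=X^r\bg_r,\qquad M_{a,r}:=\langle X^a\bg_r\rangle.\ee
If $\psi\neq0$, then its \emph{depth} is the least $k\geq1$ such that $\bg_k=0$.
\end{defn}

Because $P$ commutes with $L$, and by the first identity of (\ref{lax}), we have
\begin{gather}\label{lower}P\psi=0\quad\Longrightarrow\quad PM_{a,r}=aM_{a-1,r},\\
\label{step}\text{$M_{a,r}=0$ for all $a<r$}\quad\Longrightarrow\quad XL\bv_r=\bv_{r+1}+r\epsilon\,\bv_r.\end{gather}
The first constraint on the depth comes from the third Ward identity.

\begin{lem}\label{descent} Suppose that $P\psi=K\psi=I_2\psi=0$. Then $\bg_n=0$, and for all $r\geq1$,
\be\label{beta}(K+2rX)\bg_r=\beta_r\,\bg_{r-1},\qquad\beta_r:=r(d+n\theta)-r(r-1)\epsilon-n\theta.\ee
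In particular, if $\psi\neq0$, then its depth $k$ satisfies $\beta_k=0$. For $r\leq2$, (\ref{beta}) holds without the assumption $I_2\psi=0$.
\end{lem}

\begin{proof} The case $r=1$ of (\ref{beta}) follows from (\ref{lax}) and $\langle\bg_0\rangle=n\psi$. If (\ref{beta}) holds for some $r\geq1$ and $\langle\bg_r\rangle=I_r\psi=0$, then (\ref{lax}) gives
\[K\bg_{r+1}=L(\beta_r\bg_{r-1}-2rX\bg_r)-2X\bg_{r+1}+(d+n\theta)\bg_r=-2(r+1)X\bg_{r+1}+(\beta_r-2r\epsilon+d+n\theta)\bg_r,\]
which is (\ref{beta}) for $r+1$. Because $I_1\psi=P\psi=0$, this proves the case $r=2$.

Summing the components of that case and using $I_2\psi=0$, we find $\sum_jx_jT_j^2\psi=0$. By (\ref{rel}), $[I_r,\sum_jx_jT_j^2]=rI_{r+1}$. Hence $I_r\psi=0$ for every $r\geq1$, and (\ref{beta}) follows for every $r$. Moreover, every elementary symmetric polynomial $e_i(T)$ with $i\geq1$ annihilates $\psi$. Expanding $\prod_l(T_j-T_l)=0$ then gives $T_j^n\psi=0$.
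\end{proof}

The second constraint does not use the third Ward identity. To derive it, we need the operators
\be z_j:=x_jT_j+\theta\sum_{i<j}s_{ij},\qquad\mathcal{H}:=\frac12\sum_jz_j(z_j+1).\ee
The $z_j$ commute with each other, and symmetric polynomials in them commute with permutations \cite{do}. In particular, $\mathcal{H}$ commutes with $z_1=x_1T_1$ and therefore with every $x_jT_j$. For $\varpi:=x_1s_{12}s_{23}\dotsm s_{n-1,n}$, relations (\ref{rel}) give $z_{j+1}\varpi=\varpi z_j$ if $j<n$, and $z_1\varpi=\varpi(z_n+1)$. Thus $[\mathcal{H},\varpi]=z_1\varpi$, and it follows that
\be\label{Hx}[\mathcal{H},x_j]=x_jT_jx_j.\ee

\begin{lem}\label{moments} Suppose that $P\psi=0$, $E\psi=\nu\psi$, and $M_{3,2}=\gamma M_{2,1}$, for constants $\gamma$ and $\nu$ with $\gamma\nu=0$. Then for all $r\geq2$,
\be\label{mom}M_{r+1,r}=M_{2,1}\prod_{i=0}^{r-2}(\gamma-i\epsilon),\qquad\text{and}\qquad M_{a,r}=0\quad\text{for $a\leq r$}.\ee
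\end{lem}

\begin{proof} Because $\gamma PM_{2,1}=2\gamma\nu\psi=0$, the first claim for a given $r$ implies the second by (\ref{lower}). So both hold for $r=2$. The conclusion of (\ref{step}) also holds for $r=0$ and $r=1$. Now
\[\sum_jz_j\psi=\Big[\nu+\theta\binom n2\Big]\psi,\qquad\sum_jz_j^2\psi=\langle(XL)^2\bv_0\rangle+\Big[(n-1)\theta\nu+\theta^2\sum_j(j-1)^2\Big]\psi,\]
and $\langle(XL)^2\bv_0\rangle=M_{2,2}+\epsilon M_{1,1}=\epsilon\nu\psi$. Therefore $\mathcal{H}\psi=\omega\psi$ for a constant $\omega$.

Suppose that (\ref{mom}) holds up to $r$. By (\ref{step}), $\bv_r$ is a polynomial in $XL$ applied to $\bv_0$, so $\mathcal{H}\bv_r=\omega\bv_r$. Equations (\ref{lax}, \ref{step}, \ref{Hx}) then give
\be\label{rec}(\mathcal{H}-\omega)M_{r+1,r}=\langle XLX\bv_r\rangle=M_{r+2,r+1}+(r+1)\epsilon M_{r+1,r}+\theta M_{r,r}\sum_jx_j,\ee
and the last term vanishes. If $\gamma=0$, then we obtain $M_{r+2,r+1}=0$. If $\nu=0$, then (\ref{rec}) with $r=1$ reads $(\mathcal{H}-\omega)M_{2,1}=(\gamma+2\epsilon)M_{2,1}$, and we obtain $M_{r+2,r+1}=(\gamma-(r-1)\epsilon)M_{r+1,r}$. This completes the induction.
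\end{proof}

\begin{lem}\label{integer} Suppose that $n=2N$, $\theta\neq0$, and $\psi\neq0$ satisfies $P\psi=0$, $E\psi=N(\epsilon-N\theta)\psi$, and $M_{3,2}=0$. Then its depth $k$ is at most $\max(2,n-2)$. If $k\geq3$, then $2\epsilon/\theta$ is a positive integer.
\end{lem}

\begin{proof} Lemma \ref{moments} with $\gamma=0$ gives $M_{a,r}=0$ for $r\geq2$ and $a\leq r+1$. The Vandermonde matrix is invertible, so $\bg_r=0$ once $r\geq\max(2,n-2)$.

Next, we find the eigenvalues of the symmetric polynomials in $z_1,\ldots,z_n$ on $\psi$. We use a resolvent identity of Perelomov-Popov type (compare \cite{ns}). Working with formal series in $1/u$, we set
\[R_j:=(u-x_jT_j)^{-1}\psi,\qquad\phi_j:=\psi-\theta\sum_{i\leq j}R_i.\]
Because $s_{ij}R_j=R_i$, we have $(u-z_j)R_j=\phi_{j-1}$, and so $(u-z_j)\phi_j=(u-z_j-\theta)\phi_{j-1}$. Hence
\be\label{pp}\prod_j(u-z_j)\,\phi_n=\prod_j(u-\theta-z_j)\,\psi.\ee
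On the other hand, (\ref{step}) applies for every $r$ and gives $(u-XL)^{-1}\bv_0=\sum_r\bv_r/\prod_{i=0}^r(u-i\epsilon)$. Since $\langle\bv_r\rangle=0$ for $r\geq2$,
\be\label{rho}\phi_n=\left[1-\frac{2N\theta}{u}-\frac{N\theta(\epsilon-N\theta)}{u(u-\epsilon)}\right]\psi=\frac{(u-N\theta)(u-\epsilon-N\theta)}{u(u-\epsilon)}\,\psi=\frac{\Pi(u-\theta)}{\Pi(u)}\,\psi,\ee
where
\[\Pi(u):=\prod_{i=0}^{N-1}(u-i\theta)(u-\epsilon-i\theta).\]
By (\ref{pp}, \ref{rho}), the value of $\Pi(u)^{-1}\prod_j(u-z_j)\psi$ at any point is a rational function of $u$ with period $\theta$. It is therefore constant, and $\prod_j(u-z_j)\psi=\Pi(u)\psi$. Expanding $\prod_j(z_1-z_j)=0$ now gives $\Pi(z_1)\psi=0$, or equivalently $\Pi(XL)\bv_0=0$.

The vectors $\bv_0,\ldots,\bv_{k-1}$ are linearly independent, because $P^r\bv_r=r!\,\bg_r\neq0$ and $P^{r+1}\bv_r=0$ for $r<k$. By (\ref{step}), the minimal polynomial of $XL$ on $\bv_0$ is thus $\prod_{r<k}(u-r\epsilon)$, and it must divide $\Pi(u)$. Suppose that $k\geq3$. Then $\epsilon\neq0$, because $\Pi$ has no triple root. Also, $2\epsilon$ equals $i\theta$ or $\epsilon+i\theta$ for some integer $i\geq0$. In both cases $2\epsilon/\theta$ is a positive integer.
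\end{proof}

\section{Bounds on the dimension}\label{count}

For a partition $\lambda$ of $n$, we let $f^\lambda$ be the dimension of the corresponding irreducible representation of the symmetric group, $\lambda'$ the conjugate partition, and $b(\lambda):=\sum_i(i-1)\lambda_i$. We use three classical facts \cite{stan,mac}.
\begin{enumerate}
\item The sum of all transpositions acts on $\lambda$ as the scalar $b(\lambda')-b(\lambda)$.
\item Only partitions with at most $k$ rows occur in $(\mathbb{C}^k)^{\otimes n}$.
\item The multiplicities of $\lambda$ in the graded pieces of $\mathbb{C}[y_1,\ldots,y_n]$ have the generating function
\be\label{hook}t^{b(\lambda)}\prod_{\square\in\lambda}\big(1-t^{\mathrm{hook}(\square)}\big)^{-1}.\ee
\end{enumerate}
For the rectangle with $k$ rows of length $m$, the number $f^\lambda$ is
\be\label{fkm}f(k,m):=(km)!\prod_{i=0}^{k-1}\frac{i!}{(m+i)!}=f(m,k),\qquad\text{and}\qquad f(2,N)=C_N.\ee
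We also note that the condition $\beta_k=0$ is equivalent to
\be\label{dk}d=(k-1)\epsilon+(m-n)\theta,\qquad m:=n/k.\ee

The upper bound uses a first-order system on which dilation acts triangularly. For $k=2$, this is the method of \cite{chw}.

\begin{lem}\label{upper} Let $k\geq1$, and let $d$ be given by (\ref{dk}), where $m$ need not be an integer. For each partition $\lambda$ of $n$ with at most $k$ rows, set
\be\label{hl}h_\lambda:=\frac12\sum_{1\leq i<j\leq k}(\lambda_i-\lambda_j)\left(\frac{\theta(\lambda_i-\lambda_j)}{k}-\epsilon\right).\ee
\begin{enumerate}
\item If no $h_\lambda$ is a negative integer, then the solutions of $\bg_k=0$ and $E\psi=nd\psi/2$ form a space of dimension at most $\sum_{\lambda:\,h_\lambda=0}f^\lambda$.
\item If $n=2N$, then the solutions of $\bg_2=0$ and $P\psi=0$ form a space of dimension at most $\binom{2N}{N}$.
\end{enumerate}
\end{lem}

\begin{proof} Let $V:=\mathbb{C}[y_1,\ldots,y_n]/(y_1^k,\ldots,y_n^k)\cong(\mathbb{C}^k)^{\otimes n}$. If $\bg_k=0$, then $\Psi_{\bx}(p):=(p(T)\psi)(\bx)$ defines an element of $V^*$. Because $s_{jl}\,p(T)\psi=(s_{jl}p)(T)\psi$, it satisfies
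\be\label{pfaff}\partial_j\Psi_{\bx}(p)=\Psi_{\bx}\bigg(y_jp-\theta\sum_{l\neq j}\frac{p-s_{jl}p}{x_j-x_l}\bigg).\ee
So the value of $\Psi_{\bx}$ at one point of $\Omega_0$ determines $\psi$.

If $p$ has degree $r$, then $p(T)\psi$ is homogeneous of degree $nd/2-r$. By (\ref{pfaff}), $\Psi_{\bx}$ therefore annihilates the image of the operator
\[\frac{nd}{2}-\deg+\,\theta\sum_{j<l}(1-s_{jl})-\sum_jx_jy_j\]
on $V$. The last term raises the degree, so the corank of this operator is at most that of the remaining terms. On the $\lambda$-isotypic part of degree $b(\lambda)+e$, those terms act as the scalar
\[\epsilon\left[\frac{n(k-1)}2-b(\lambda)\right]+\theta\left[\frac{n(m-1)}2-b(\lambda')\right]-e=-h_\lambda-e.\]
By (\ref{hook}), only $e\geq0$ occurs, and $\lambda$ has multiplicity at most one if $e=0$. This proves the first claim.

In the second claim, $\Psi_{\bx}$ annihilates $(\sum_jy_j)V$. Multiplication by $\sum_jy_j$ is the raising operator of $\mathfrak{sl}_2$ on $(\mathbb{C}^2)^{\otimes2N}$, and its corank is $\binom{2N}{N}$.
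\end{proof}

For the lower bound, we pair solutions of the Knizhnik-Zamolodchikov (KZ) equations with an equivariant polynomial of least degree. Closely related constructions of Calogero-Sutherland eigenfunctions appear in \cite{fv,dunkl2}. The last step, division by $\theta-\theta_0$, is the device that \cite{fk3} uses at exceptional speeds.

\begin{lem}\label{lowerlem} Suppose that $n=km$ with $k,m\in\mathbb{Z}^+$, and let $d$ be given by (\ref{dk}). Then for every $\theta\in\mathbb{C}$, the system $P\psi=K\psi=I_2\psi=0$ has at least $f(k,m)$ linearly independent solutions.
\end{lem}

\begin{proof} Let $W$ be the irreducible representation for the rectangle with $k$ rows of length $m$, and let $\sigma_{jl}$ denote a transposition acting on $W$. We consider polynomial maps $S:\mathbb{C}^n\rightarrow W$ that commute with permutations. The rectangle has exactly one hook of length one. So by (\ref{hook}), there are no such maps of degree less than $b:=n(k-1)/2$, and the homogeneous ones of degrees $b$ and $b+1$ are multiples of one map $S_0$ and of $(\sum_jx_j)S_0$ respectively.

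The KZ operators
\[\nabla_j:=\partial_j+\theta\sum_{l\neq j}\frac{\sigma_{jl}-1}{x_j-x_l}\]
commute. We form $\tilde P$, $\tilde E$, $\tilde K$, and $\tilde I_2$ by replacing each $\partial_j$ with $\nabla_j$ in $P$, $E$, $K$, and the sum over $j$ of (\ref{Tsq}). These operators preserve the equivariant polynomial maps. Indeed, $(\sigma_{jl}-1)S$ and $\sigma_{jl}\nabla_jS-\nabla_lS$ vanish at $x_j=x_l$, and
\[\tilde I_2S=\sum_j\partial_j\nabla_jS+\theta\sum_{j\neq l}\frac{\sigma_{jl}\nabla_jS-\nabla_lS}{x_j-x_l}.\]
Comparing degrees, we find $\tilde PS_0=\tilde I_2S_0=0$ and $\tilde KS_0=a(\sum_jx_j)S_0$ for a constant $a$. Furthermore,
\[\tilde ES_0=\left[b+\theta\,\frac{n(m-k)}{2}-\theta\binom n2\right]S_0=\frac{nd}{2}S_0,\]
so $naS_0=[\tilde P,\tilde K]S_0=(2\tilde E-nd)S_0=0$. Thus $\tilde KS_0=0$ too.

Each vector of $W^*$ is the value at a fixed base point of a unique map $\xi:\Omega_0\rightarrow W^*$ such that $\partial_j(\xi(S))=\xi(\nabla_jS)$ for all smooth $S$. The function $\xi(S_0)$ solves our system and is entire in $\theta$. A basis of $W^*$ gives solutions $\psi_1,\ldots,\psi_f$, with $f=f(k,m)$. They are linearly independent at $\theta=0$, because there $\xi$ is constant and the values of $S_0$ span $W$. So for suitable points $\bx^1,\ldots,\bx^f\in\Omega_0$, the entire function $\det\psi_i(\bx^j)$ of $\theta$ is not identically zero.

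If the $\psi_i$ are linearly dependent at some $\theta_0$, then we make a constant change of basis so that one of them vanishes at $\theta_0$, and we divide that one by $\theta-\theta_0$. The quotient is entire, and by continuity it solves the system at $\theta_0$ too. This step lowers the order of the zero of the determinant at $\theta_0$. After finitely many steps, the solutions are linearly independent there.
\end{proof}

\section{The solution spaces and the rectangular speeds}\label{main}

We return to $n=2N$ and $\theta=4/\kappa$, and we write $F=\Delta^{\theta/2}\psi$. By (\ref{gauge}), the null-state PDEs (\ref{null}) say that $\bg_2=0$. The Ward identities (\ref{ward}) become
\be\label{wardpsi}P\psi=0,\quad E\psi=Nd\psi,\quad K\psi=0,\qquad\text{with}\quad d=\epsilon-N\theta\quad\text{and}\quad\beta_r=(r-2)(N\theta-r\epsilon).\ee
Because $\beta_2=0$, they imply $(K+4X)\bg_2=0$. Hence $K\sum_jc_jx_j^aT_j^2\psi=(a-4)\sum_jc_jx_j^{a+1}T_j^2\psi$ for any constants $c_j$. So for a smooth solution of (\ref{ward}),
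\be\label{five}\sum_jc_j\D_jF=0\quad\Longrightarrow\quad\sum_jc_j\,p(x_j)\D_jF=0\quad\text{for every polynomial $p$ with $\deg p\leq4$}.\ee
In particular, $\mathcal{R}_N\subset\mathcal{T}_N\subset\mathcal{U}_N$. We prove the next lemma in appendix \ref{app}.

\begin{lem}\label{cubic} Suppose that a smooth function $F$ satisfies (\ref{ward}) and $\sum_jc_j\D_jF=0$ for some constants $c_j$. Then
\be(2\theta-1)(\theta-2)\sum_jc_j^3\,\D_jF=0.\ee
\end{lem}

\begin{defn} We call $\kappa$ a \emph{rectangular speed for $N$} if $\kappa=2m+4$ and $2N=km$ for some integers $k,m\geq3$.
\end{defn}

Every rectangular speed is an even integer that is at least ten. The first examples are $\kappa=10$ and $\kappa=12$ for $N=6$. The following theorem is our main result.

\begin{theorem}\label{mainthm} Let $N\geq1$ and $\kappa\in\mathbb{C}\setminus\{0\}$.
\begin{enumerate}
\item\label{i1} $\mathcal{T}_N=\mathcal{R}_N$ if and only if $\kappa$ is not a rectangular speed for $N$.
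\item\label{i2} If $\kappa\notin\{8,10,12,\ldots\}$, then every element of $\mathcal{U}_N$ satisfies all of the null-state PDEs (\ref{null}).
\item\label{i3} If $\kappa\in(0,8)$, then $\mathcal{U}_N=\mathcal{T}_N=\mathbb{C}\mathcal{S}_N$. In particular, these spaces have dimension $C_N$ and are spanned by Coulomb gas solutions.
\item\label{i4} If $\kappa\notin\{2,8\}$ and the entries of $\bc\in(0,\infty)^{2N}$ are not all equal, then $\mathcal{T}_N(\bc)=\mathcal{R}_N$.
\end{enumerate}
\end{theorem}

\begin{proof} \textbf{Item \ref{i1}, equality:} Suppose that $F\in\mathcal{T}_N\setminus\mathcal{R}_N$, so $\psi$ has depth $k\geq3$. Lemma \ref{descent} and (\ref{wardpsi}) give $k\epsilon=N\theta$. Lemma \ref{integer} shows that $m:=2\epsilon/\theta=(\kappa-4)/2$ is a positive integer and that $k\leq2N-2$. Thus $km=2N$ and $m\geq2$. To conclude that $\kappa$ is rectangular, we must exclude $m=2$.

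If $m=2$, then $\theta=1/2$ and $k=N\geq3$. We use the fact that $H_\theta$ is stationary in $\theta$ at this value. Over the ring $\mathbb{C}[\eta]/(\eta^2)$, we set
\[\hat\theta:=\tfrac12+\eta,\qquad\hat d:=d-(n-1)\eta,\qquad\hat\psi:=(1-\eta\log\Delta)\psi.\]
Then $H_{\hat\theta}=H_{1/2}$ and $\Delta^{\hat\theta}\hat\psi=\Delta^{1/2}\psi$. With hats marking the objects formed from these data, (\ref{gauge}) gives $\hat I_2\hat\psi=0$. Also $P\hat\psi=\hat K\hat\psi=0$, because $\sum_jx_j^2\partial_j\log\Delta=(n-1)\sum_jx_j$. The operator identities used in lemma \ref{descent} are polynomial in $\theta$ and $d$, so they hold over this ring. We obtain $\hat\bg_n=0$ and (\ref{beta}) with
\[\hat\beta_r=\tfrac12(r-2)(N-r)+(r^2-2N)\eta.\]
This is a unit for $r>N$, so $\hat\bg_N=0$. The case $r=N$ of (\ref{beta}) now reads $N(N-2)\,\eta\,\bg_{N-1}=0$. Hence $\bg_{N-1}=0$, contradicting $k=N$.

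\textbf{Item \ref{i1}, inequality:} Suppose that $\kappa=2m+4$ and $2N=km$ with $k,m\geq3$. Then $\beta_k=0$ in (\ref{wardpsi}), so $\dim\mathcal{T}_N\geq f(k,m)$ by lemma \ref{lowerlem}. From (\ref{fkm}),
\[\frac{f(k,m+1)}{f(k,m)}=\prod_{i=1}^k\frac{km+i}{m+i}\geq2^k.\]
Thus $2^{-km}f(k,m)$ is nondecreasing in $m\geq3$, and by symmetry in $k\geq3$. Both $f(4,4)=24024$ and $f(3,6)=87516$ exceed $2^{km}/3$. So if $\{k,m\}\neq\{3,4\}$, then $N\geq8$, and lemma \ref{upper} gives
\[\dim\mathcal{R}_N\leq\binom{2N}{N}<\frac{4^N}{5}<f(k,m).\]
For the remaining cases, we use the first part of lemma \ref{upper} with two rows. There (\ref{hl}) is
\be\label{tworow}h_{(N+s,N-s)}=s\,[(s+1)\theta-1],\qquad s\in\{0,1,\ldots,N\}.\ee
Here $N=6$ and $\theta\in\{2/5,1/3\}$. No value of (\ref{tworow}) is a negative integer, and only $s\in\{0,2\}$ can give zero. Hence $\dim\mathcal{R}_6\leq f^{(6,6)}+f^{(8,4)}=132+275<462=f(3,4)$.

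\textbf{Item \ref{i2}:} If $\kappa\neq6$, then $2\epsilon/\theta$ is not a positive integer, and the claim follows from lemma \ref{integer}. If $\kappa=6$, then $h=0$, so $PF=EF=0$. We apply lemma \ref{moments} to $F$ itself, using Dunkl operators with parameter $1/3$ in place of $\theta=2/3$. With that choice, (\ref{null}, \ref{Tsq}) give
\[M_{3,2}=M_{3,2}-\sum_jx_j^3\D_jF=\frac13\sum_{j\neq l}(x_j^2+x_jx_l+x_l^2)\,\partial_jF=\frac{2N-3}{3}M_{2,1}.\]
The second claim of (\ref{mom}) forces $\bg_n=0$, so $M_{n+1,n}=0$. In the first claim, each factor $(2N-3-2i)/3$ is nonzero. Therefore $M_{2,1}=\sum_jx_j^2\partial_jF=0$, which is the third Ward identity. Thus $F\in\mathcal{T}_N$, and item \ref{i1} applies.

\textbf{Item \ref{i3}:} Now $\theta>1/2$, so (\ref{tworow}) is positive for $s\geq1$. Item \ref{i2} and lemma \ref{upper} give $\dim\mathcal{U}_N\leq C_N$. Because $\mathbb{C}\mathcal{S}_N\subset\mathcal{T}_N\subset\mathcal{U}_N$ and $\dim\mathcal{S}_N=C_N$ \cite{fk3}, the three spaces are equal.

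\textbf{Item \ref{i4}:} Let $F\in\mathcal{T}_N(\bc)$. We call a set $J$ of indices \emph{null} if $\sum_{j\in J}\D_jF=0$. Iterating lemma \ref{cubic} gives $\sum_jc_j^{3^r}\D_jF=0$ for all $r$. Dividing by the largest coefficient and sending $r\rightarrow\infty$, we see that the indices of largest weight form a null set, which is nonempty and proper. We subtract its contribution and repeat the argument with the remaining weights. Every level set of $\bc$ is therefore null, so $F\in\mathcal{T}_N$. By item \ref{i1}, we may now assume that $\kappa$ is rectangular. In particular, $0<2\theta<1$.

We show that $s_{i,i+1}$ sends null sets to null sets. We work near a point where $x_i=x_{i+1}$ and no other coordinates meet, and we replace these two coordinates with their sum and $t:=x_{i+1}-x_i$. Because $\bg_n=0$, the system (\ref{pfaff}) holds with $k=n$. In the variable $t$, it is Fuchsian, with coefficients analytic in all variables apart from the pole. Its residue at $t=0$ is constant and diagonalizable, with eigenvalues $0$ and $-2\theta$. These do not differ by an integer, so the Frobenius method gives
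\[\psi=\psi_0+t^{-2\theta}\psi_1,\]
with $\psi_0$ and $\psi_1$ analytic across $t=0$. Since $2\theta\notin\mathbb{Z}$, each of the two terms satisfies every homogeneous linear PDE with rational coefficients that $\psi$ satisfies.

In particular, each is annihilated by $I_2$, viewed as a differential operator through (\ref{Tsq}). This operator is invariant under $t\mapsto-t$, so the even and odd parts of $\psi_0$ and $\psi_1$ give solutions separately. Its most singular part is $2\partial_t^2+4\theta t^{-1}\partial_t$, with indicial powers $0$ and $1-2\theta$. Hence $\psi_0$ is even in $t$ and $\psi_1$ is odd. Reflecting $t\mapsto-t$ in the equation $\sum_{j\in J}T_j^2\psi=0$, one term of $\psi$ at a time, therefore gives the same equation for $s_{i,i+1}J$. By analyticity, it holds throughout $\Omega_0$.

It follows that all sets of some size between $1$ and $n-1$ are null. Then the functions $\D_jF$ are all equal, and their sum is zero. Thus $F\in\mathcal{R}_N$.
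\end{proof}

Together with \cite{chw}, item \ref{i1} shows that $\dim\mathcal{T}_N=C_N$ at $\kappa=8$ as well.

By (\ref{gauge}), $\mathcal{T}_N$ is isomorphic to a space of M\"obius covariant zero modes of $H_\theta$ with one particular conformal weight. The same lemmas treat every weight and every number of points. The Catalan formula is the case $k=2$ of the next theorem.

\begin{theorem}\label{cmthm} Let $n\geq2$ and $D\in\mathbb{C}$, and suppose that $\theta\in\mathbb{C}$ is not a rational number in $(0,1)$. Then the system
\be\label{cm}H_\theta\Phi=0,\qquad\sum_j\partial_j\Phi=0,\qquad\sum_j(x_j^2\partial_j-Dx_j)\Phi=0\ee
has a nonzero solution on $\Omega_0$ if and only if $D=(k-1)(1-\theta)+(m-1)\theta$ for some $k,m\in\mathbb{Z}^+$ with $km=n$. In that case, its solution space has dimension $f(k,m)$.
\end{theorem}

\begin{proof} The statement is unchanged if we exchange $\theta$ with $1-\theta$ and $k$ with $m$. So we may assume that $\theta\geq1$ or $\theta\notin\mathbb{Q}$. With $\Phi=\Delta^\theta\psi$ and $d=D-(n-1)\theta$, the system (\ref{cm}) is $I_2\psi=P\psi=K\psi=0$, and the stated condition on $D$ is (\ref{dk}).

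As a polynomial in $r$, $\beta_r$ has at most one positive integer root. Indeed, if $\epsilon=0$, then it is nonzero and has degree at most one. Otherwise, the product $n\theta/\epsilon$ of its roots is not a positive rational number. By lemma \ref{descent}, all nonzero solutions thus have the same depth $k$, and (\ref{dk}) holds for that $k$. Unless $\lambda_1=\dots=\lambda_k$, the number $h_\lambda$ in (\ref{hl}) is positive or is not rational. Lemma \ref{upper} then shows that a nonzero solution requires $k$ to divide $n$, and that the dimension is at most $f(k,n/k)$. Lemma \ref{lowerlem} supplies existence and the opposite inequality.
\end{proof}

\section{Summary}

For $\kappa\in(0,8)$, translation invariance, scale covariance, and the single PDE $\sum_jx_j^3\D_jF=0$ cut out exactly the $C_N$-dimensional space of Coulomb gas solutions found in \cite{fk3}. With full M\"obius covariance, the plain sum of the null-state PDEs may replace all $2N$ of them at every complex $\kappa\neq0$ except the rectangular speeds. Lemma \ref{lowerlem} accounts for these exceptions. Each rectangle of area $2N$ supplies a family of covariant zero modes of $H_\theta$, and at a rectangular speed, a rectangle with both sides at least three has the same conformal weight as the $2\times N$ rectangle.

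Two questions remain open. We have not computed the exact dimension of $\mathcal{T}_N$ at rectangular speeds. Also, lemma \ref{cubic} gives no information at $\kappa\in\{2,8\}$, where the central charge is $-2$, so at those two speeds our results cover equal weights only.

\appendix

\section{A proof of lemma \ref{cubic}}\label{app}

We write $F_j:=\D_jF$ and $Y_r:=\sum_jc_j^rF_j$. For a polynomial $p$, we write $p_j:=p(x_j)$ and $Q_p:=\sum_jc_jp_j\D_j$. By (\ref{five}), $Q_pF=0$ if $\deg p\leq4$, and in particular $Y_1=0$. With the index $j$ understood, we put $\delta_i:=x_i-x_j$. We also set
\[\sigma:=\sum_ic_i,\quad\sigma_j:=\sigma-c_j,\quad\tau_j:=\sum_{i\neq j}c_i^2,\quad\ell_j:=\sum_ic_i\delta_i,\quad J_j:=-\sum_{i\neq j}\frac{c_i}{\delta_i},\quad B_j:=c_j(2c_j\partial_j+3\theta J_j).\]
J.\ Dub\'edat's commutation relation \cite{dub} is $[\D_i,\D_j]=2\theta\delta_i^{-2}(\D_j-\D_i)$. For $\deg p\leq4$, it gives
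\be\label{QF}Q_pF_j=[Q_p,\D_j]F=-c_j(2p_j'\partial_j+p_j'')F_j+\theta\sum_{i\neq j}c_i\left[\frac{2p_i}{\delta_i^2}(F_j-F_i)-\frac{p_i'}{\delta_i}F_i\right].\ee

\textbf{A first-order relation:} We apply $\sum_ic_i\D_i$ to $\sum_jc_jp_jF_j=0$ and use (\ref{QF}) with the constant polynomial. This gives
\[\sum_jc_j\big[c_j(2p_j'\partial_j+p_j'')+\theta p_j'J_j\big]F_j+2\theta\sum_{i\neq j}c_ic_j\frac{p_j-p_i}{\delta_i^2}F_j=0.\]
Here $(p_j-p_i)/\delta_i^2=-p_j'/\delta_i-\varphi(x_i,x_j)$, where $\varphi$ is a polynomial of degree at most two with $\varphi(x,x)=p''(x)/2$. By (\ref{five}), $\sum_{i\neq j}c_ic_j\varphi(x_i,x_j)F_j=-\frac12\sum_jc_j^2p_j''F_j$. Setting $q=p'$, we find that for every polynomial $q$ with $\deg q\leq3$,
\be\label{R}\sum_jA_jF_j=0,\qquad A_j:=q_jB_j+(1+\theta)c_j^2q_j'=B_j\circ q_j+(\theta-1)c_j^2q_j'.\ee
The cases $q(x)=1$ and $q(x)=x$ give the first identity below. Differentiating $\sum_jc_j(x_i-x_j)F_j=0$ with respect to $x_i$ gives the second:
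\be\label{aux}\sum_j\ell_jB_jF_j=(1+\theta)\sigma Y_2,\qquad\sum_jc_j(x_i-x_j)\partial_iF_j=c_iF_i.\ee

Next, we apply $Q_p$ to (\ref{R}) to obtain
\be\label{split}\sum_j[Q_p,A_j]F_j+\sum_jA_jQ_pF_j=0.\ee
This is bilinear in $(p,q)$. We sum it over the four pairs of monomials in the expansion $(y-z)^3=\sum p(y)q(z)$, and we leave this sum implicit from now on. Thus $p_i^{(a)}q_j^{(b)}$ stands for $\partial_y^a\partial_z^b(y-z)^3$ at $(y,z)=(x_i,x_j)$. If $i=j$, then it vanishes unless $a+b=3$.

\textbf{The first sum in (\ref{split}):} The term $i=j$ of $Q_p$ contributes only $(1+\theta)c_j^3p_jq_j'''=-6(1+\theta)c_j^3$ to $[Q_p,A_j]$. For $i\neq j$, we have $[\D_i,q_j]=-\theta q_j'/\delta_i$ and $[\D_i,\partial_j]=\theta(\delta_i^{-2}\partial_j+2h\delta_i^{-3})$, and
\[[\D_i,J_j]=\frac{2c_i}{\delta_i^2}\partial_i+\frac{(\theta-2)c_i}{\delta_i^3}+\theta\sum_{l\neq i,j}\frac{c_l}{\delta_i\delta_l(\delta_l-\delta_i)}.\]
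With $4h=3\theta-2$, these give
\begin{align}
p_i\big[\D_i,\,2q_j\partial_j+(1+\theta)q_j'\big]&=8\theta\delta_i\partial_j-\theta(3\theta+8),\\
\label{triple}p_i\big[\D_i,\,q_jJ_j\big]&=2c_i(\delta_i\partial_i-1-\theta)+\theta\sum_{l\neq i,j}c_l\left[\frac{\delta_i^2}{\delta_l(\delta_l-\delta_i)}-\frac{3\delta_i}{\delta_l}\right].
\end{align}
The last bracket in (\ref{triple}) has the same symmetrization in $(i,l)$ as $-4\delta_i/\delta_l-1/2$. So its sum against $c_ic_l$, over distinct $i,l\neq j$, equals $4\ell_jJ_j+4\tau_j-(\sigma_j^2-\tau_j)/2$. Altogether,
\begin{multline}[Q_p,A_j]=4\theta\ell_jB_j+6\theta c_j\sum_ic_i^2\delta_i\partial_i-6(1+\theta)c_j^3\\
-\theta(3\theta+8)c_j^2\sigma_j+\left(\tfrac{15}2\theta^2-6\theta\right)c_j\tau_j-\tfrac32\theta^2c_j\sigma_j^2.\end{multline}
Because $Y_1=0$, we have
\[\sum_jc_j^2\sigma_jF_j=\sigma Y_2-Y_3,\qquad\sum_jc_j\tau_jF_j=-Y_3,\qquad\sum_jc_j\sigma_j^2F_j=Y_3-2\sigma Y_2.\]
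Combining these with (\ref{aux}), we find
\be\label{first}\sum_j[Q_p,A_j]F_j=4\theta(\theta-1)\sigma Y_2-(6\theta^2-14\theta+6)Y_3.\ee

\textbf{The second sum in (\ref{split}):} From (\ref{five}, \ref{QF}),
\begin{align*}
q_jQ_pF_j&=\theta\sum_ic_i\delta_i(2F_j-5F_i)=2\theta\ell_jF_j,\\
q_j'Q_pF_j&=6c_jF_j+\theta\sum_{i\neq j}c_i(12F_i-6F_j)=6\big[(1-\theta)c_j-\theta\sigma\big]F_j.
\end{align*}
We insert these into the second form of $A_j$ in (\ref{R}). Using $B_j(\ell_jF_j)=\ell_jB_jF_j-2c_j^2\sigma_jF_j$ and (\ref{aux}), we find
\be\label{second}\sum_jA_jQ_pF_j=-4\theta(\theta-1)\sigma Y_2-(6\theta^2-16\theta+6)Y_3.\ee
By (\ref{split}), the sum of (\ref{first}) and (\ref{second}) vanishes. That sum is $-6(2\theta-1)(\theta-2)Y_3$, and the lemma follows.\hfill$\square$

\end{document}
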